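\documentclass[aps,prb,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Local thermal oscillations and their temperature thresholds in an Ising chain with a quadratic transverse field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadratic transverse field $gj^{2}+\delta$ confines a ferromagnetic domain of an Ising chain between two paramagnets. The splitting $\varepsilon_0$ of the two interface zero modes is known to make a thermal state oscillate at any temperature, if the state is prepared with a nonlocal operator. In this work, we solve the problem for local preparation and local readout. For small $g$, we obtain the magnetization after the removal of a weak single-site field in closed form, with an error that vanishes uniformly in time. It contains a hierarchy of frequencies $\omega_n\simeq\varepsilon_0\Lambda^n/n!$, where $\varepsilon_0$ and $\Lambda\propto g^{-1/2}$ are given explicitly. The oscillation at $\varepsilon_0$ disappears at temperatures of order $g^{1/4}$, along an exact scaling curve, and no other probe inside the domain recovers it. Disorder too weak to change the period restores the oscillation up to the sharp threshold $T_c=4(1-h)/\ln(1/g)$, where $h$ is the field at the probed site. All results are derived analytically on the lattice.
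\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quadratic confinement is present in most cold-atom experiments, and such experiments can realize the transverse-field Ising chain \cite{Simon2011}. In a trap, different quantum phases occupy different regions of one sample, and the low-energy physics moves to the interfaces between them. For a uniform open chain in the ordered phase \cite{Pfeuty1970}, Majorana edge modes \cite{Kitaev2001} pair the whole many-body spectrum and keep the edge spin coherent at any temperature \cite{Kemp2017,Zhang2021}. It is natural to ask how much of this survives when the edges are replaced by smooth interfaces.

The static problem is well studied. Platini, Karevski, and Turban found the ladder of levels $E_n\propto\sqrt n$ at a linear interface \cite{Platini2007} (see also Ref.~\cite{Dziarmaga2010}), and Campostrini and Vicari developed trap-size scaling \cite{Campostrini2010}. Recently, Zhang and Song considered the dynamics in the field $gj^2+\delta$ \cite{ZhangSong2026}. They estimated the splitting $\varepsilon_0$ of the two interface modes by a two-state projection, and showed that a thermal state oscillates with period $2\pi/\varepsilon_0$ at any temperature. Their state is prepared with the zero-mode operator itself, which carries a Jordan--Wigner string across a whole paramagnet, and it is monitored through a global fidelity. Olund, Yao, and Kemp showed, for a sharp interface between uniform chains, that this string makes spins behave differently from fermions \cite{Olund2023}. For vortices in superconductors, it is known that a Majorana operator has to be dressed with the parity of the excited core states \cite{Akhmerov2010,Cheng2012}, and that these states reduce the readout contrast \cite{Cheng2012,Roising2019}. None of these works determines whether a spin in the trap oscillates at finite temperature.

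In this work, we answer this question. The chain is equilibrated at temperature $T=1/\beta$ with a weak field $-\kappa\sigma^x_j$ on one site, where the transverse field is $h<1$. The weak field is then removed. For $g\to0$ and $T$ below $T_c=4(1-h)/\ln(1/g)$, we prove that
\begin{equation}
\langle\sigma_j^x(t)\rangle=\mu\tanh(\beta\kappa\mu)\,\cos(\varepsilon_0t)\prod_{n\ge1}\frac{\cosh\beta E_n+\cos\omega_nt}{\cosh\beta E_n+1}+o(1),\qquad \mu=(1-h^2)^{1/8},
\label{main}
\end{equation}
uniformly for all real $t$. The product runs over the excited doublets bound to the interfaces, with energies $E_n$ and tunnel splittings $\omega_n$. The precise hypotheses are given in Sec.~\ref{sec:thermal}. We evaluate $\varepsilon_0$ and $\omega_n$, including their prefactors. The product destroys the oscillation at $T\sim g^{1/4}$, far below $T_c$, and we show that this holds for every perturbation and every parity-odd observable inside the ferromagnetic domain. Very weak disorder removes the product and leaves a pure cosine up to $T_c$, and this threshold is sharp. The mechanism is the sensitivity of tunneling to a small asymmetry \cite{Jona1981,Simon1985}. It differs from localization-protected order \cite{Huse2013}, since the bulk quasiparticles stay mobile.

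The remaining sections are arranged as follows. In Sec.~\ref{sec:model}, we fold the Majorana lattice into a half chain with one impurity. Sec.~\ref{sec:modes} treats the modes bound to the interfaces, with and without disorder. In Sec.~\ref{sec:scaling}, we derive the hierarchy of frequencies. In Sec.~\ref{sec:thermal}, we solve the quench and locate the temperature thresholds. Sec.~\ref{sec:summary} collects the conclusions.

\section{Model and Majorana lattice}
\label{sec:model}

The Hamiltonian is
\begin{equation}
H=-\sum_{j=-N}^{N-1}\sigma_j^x\sigma_{j+1}^x+\sum_{j=-N}^{N}h_j\sigma_j^z,\qquad h_j=gj^2+\delta+\xi_j .
\label{H}
\end{equation}
The \emph{clean} chain has $\xi_j=0$. In the \emph{disordered} chain the $\xi_j$ are independent and uniform on $[-W,W]$, with $W=g^{\alpha}$ and any fixed $\alpha>1/2$. We fix $0<\delta<1$ and let $g\to0$. All estimates are uniform in $N\ge\sqrt{2/g}$. The letters $c,C$ denote positive constants independent of $g$ and $N$, and ``exponentially small'' means $O(e^{-c/\sqrt g})$. The interfaces lie at $\pm m$, where the field has slope $\pm\gamma$:
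\begin{equation}
m=\sqrt{(1-\delta)/g},\qquad \gamma=2\sqrt{g(1-\delta)} .
\end{equation}

In terms of the Majorana operators $a_j=\prod_{l<j}(-\sigma_l^z)\sigma_j^x$ and $b_j=\prod_{l<j}(-\sigma_l^z)\sigma_j^y$, we have $H=-i\sum a_jA_{jk}b_k$, with $A_{jj}=h_j$ and $A_{j+1,j}=-1$. A mode is a pair of real unit vectors with $Au=xw$ and $A^{\top}w=xu$, that is,
\begin{equation}
h_ju_j-u_{j-1}=xw_j,\qquad h_jw_j-w_{j+1}=xu_j,
\label{mode}
\end{equation}
where $u_{-N-1}=w_{N+1}=0$. Equivalently, $(w,u)$ is an eigenvector of the Majorana lattice $\mathcal M=\left(\begin{smallmatrix}0&A\\A^{\top}&0\end{smallmatrix}\right)$. This is a nearest-neighbor chain with nonzero bonds, so its spectrum is simple. With $a(w)=\sum_j w_ja_j$ and $b(u)=\sum_ju_jb_j$, a singular value decomposition gives
\begin{equation}
H=\sum_nx_nZ_n,\qquad Z_n=-ia(w^n)b(u^n).
\end{equation}
The $Z_n=\pm1$ are independent commuting signs, and the quasiparticle energies are $2|x_n|$. Conjugation by $\sigma_j^x$ fixes the Majorana operators up to $a_j$ and reverses those from $b_j$ onward. We denote this diagonal sign matrix by $\hat S_j$.

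Two elementary bounds will be used throughout. First, $A$ differs from $\mathrm{diag}(h_j)$ by a matrix of norm one, so the ordered $|x_n|$ and the ordered $h_j$ differ by at most one. Hence $\sum_ne^{-2|x_n|}\le Cg^{-1/2}$. A bounded energy range thus contains $O(g^{-1/2})$ modes, and
\begin{equation}
\sum_{|x_n|\ge x}e^{-2\beta|x_n|}\le Cg^{-1/2}e^{-2\beta x}\qquad(\beta\ge1,\ 0\le x\le1).
\label{count}
\end{equation}
Second, fix $\eta>0$ and let $r_j$ be the distance from $j$ to the set $\{k:|h_k-1|<|x|+\eta\}$. If $r_j\ge2$, then $\max(|u_j|,|w_j|)$ is at most $(1+\eta)^{-1}$ times the largest amplitude at $j\pm1$. To see this, solve Eq.~(\ref{mode}) for the terms with unit coefficient where the field is below one, and for the terms with coefficient $h_j$ where it is above one. Iteration gives
\begin{equation}
|u_j|,\ |w_j|\le(1+\eta)^{1-r_j}.
\label{decay}
\end{equation}

Now suppose that $h_j=h_{-j}$, and let $(Ru)_j=u_{-j}$. The matrix $K=RA$ is symmetric, and each eigenvector $Ku=xu$ gives a mode with $w=Ru$. In the site order $0,-1,1,-2,2,\dots$, $K$ is a chain with bonds $-1,h_1,-1,h_2,\dots$ and a single diagonal entry,
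\begin{equation}
K=K_0+h_0|0\rangle\langle0| .
\label{K}
\end{equation}
We will let $h_0$ vary between $0$ and its physical value $\delta$. The eigenvalues of $K$ are labeled $x_{-N}<\dots<x_N$. Those of $K_0$ are $\lambda_n$, with eigenvectors $\phi^n$. Let $S$ multiply $u_j$ by $+1$ for $j\ge0$ and by $-1$ for $j<0$. Since $SK_0S=-K_0$, we have $\lambda_{-n}=-\lambda_n$ and may take $\phi^{-n}=S\phi^n$. The zero mode vanishes for $j<0$, and
\begin{equation}
\phi^0_j=\phi^0_0\prod_{k=1}^jh_k^{-1}\qquad(j\ge0).
\label{zero}
\end{equation}
The central spin acts as
\begin{equation}
\sigma_0^x\,b(u)\,\sigma_0^x=-b(Su),\qquad \sigma_0^x\,a(Ru)\,\sigma_0^x=a(RSu).
\label{flip}
\end{equation}

\section{Localized modes and tunneling doublets}
\label{sec:modes}

Fix any $0<x_*<1-\delta$, and call a mode \emph{bound} if $|x|\le x_*$. In this section, we find the tunnel splittings of all bound modes. Parts (i) and (ii) apply to every mirror-symmetric field with $|\xi_j|\le W$ and $h_0\in[0,\delta]$, uniformly in these data and in $x$.

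(i) Amplitude at the center. The vector $U_j=(u_j,w_{j+1})^{\top}$ obeys
\begin{equation}
U_j=B_jU_{j-1},\qquad B_j=\frac1{h_j}\begin{pmatrix}1&x\\-x&h_j^2-x^2\end{pmatrix},\qquad\det B_j=1 .
\label{transfer}
\end{equation}
For small $\eta>0$, let $j_1<j_2$ be the positive sites nearest to the solutions of $gj^2+\delta=1\mp(|x|+\eta)$. By Eq.~(\ref{decay}) with $\eta/2$, the weight of $u$ outside $j_1<|j|<j_2$ is exponentially small. On $[j_1,j_2]$ we have $0<\Tr B_j\le2+C\eta$, and therefore $\|B_j^r\|\le Cre^{Cr\sqrt\eta}$. Divide this interval into blocks of length $r=\lceil1/\eta\rceil$, on which $B_j$ is constant up to $o(1)$. It follows that every product of consecutive $B_j$ in the interval, and its inverse, has norm at most
\begin{equation}
\Gamma=e^{C\sqrt{\eta/g}},
\end{equation}
with $C$ independent of $\eta$. The normalization of $u$ then gives $\Gamma^{-2}\le\|U_{j_1}\|\le1$.

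For $0\le j\le j_1$, put $p_j=h_{j+1}u_{j+1}/u_j=1+xw_{j+1}/u_j$. Equation (\ref{mode}) and $w_0=u_0$ give
\begin{equation}
p_j=1-x^2+h_j^2\,(1-1/p_{j-1}),\qquad p_0=1-x^2+h_0x .
\label{riccati}
\end{equation}
By induction, $p_j\ge1-|x|$ as long as the fields do not exceed $1-|x|$. On $[1-|x|,\infty)$ the map (\ref{riccati}) is a contraction with ratio $h_j^2/(1-|x|)^2\le1-\eta/2$. Its fixed point is $h_je^{k_j}$, where $2h_j\cosh k_j=1+h_j^2-x^2$ and $k_j>0$. The fixed point moves by $O(\sqrt g)$ per step, so the deviations of $p_j$ from it have a bounded sum. Hence $\ln(u_{j_1}/u_0)=\sum_{j=1}^{j_1}k_j+O(1)$ at fixed $\eta$.

In this range $|u_j|$ increases and $|w_{j+1}|\le|w_j|+|u_j|$. Thus $\|U_{j_1}\|\le(j_1+3)|u_{j_1}|$, and $\Gamma^{-3}\le|u_{j_1}|\le1$. Letting $g\to0$ and then $\eta\to0$, we obtain
\begin{equation}
u_0^2=\exp\Big[-\frac{I(x)+o(1)}{\sqrt g}\Big],\qquad
I(x)=2\int_0^{\sqrt{1-\delta-|x|}}\operatorname{arccosh}\frac{1+(z^2+\delta)^2-x^2}{2(z^2+\delta)}\,dz .
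\label{action}
\end{equation}
The function $I$ is continuous and decreases strictly to zero on $[0,1-\delta]$.

(ii) Level separation. Consider two bound eigenvectors $u,u'$ of $K$ with $0<|x-x'|\le\eta/4$. Both are concentrated in $j_1<|j|<j_2$. The Wronskian identity reads
\begin{equation}
|\det(U_{j},U'_{j})|=|x-x'|\,\Big|\sum_{|k|\le j}u_ku_k'\Big|\le|x-x'| .
\end{equation}
So $\|U'_{j_1}-\zeta U_{j_1}\|\le\Gamma^2|x-x'|$ for some number $\zeta$. We propagate this difference with Eq.~(\ref{transfer}), where each step adds a source of size $O(|x-x'|)$. The norm of $u'-\zeta u$ on $j_1<|j|<j_2$ is then at most $\Gamma^4|x-x'|$. By orthogonality, it is at least $1/2$. Since $\eta$ is arbitrary,
\begin{equation}
|x-x'|\ge e^{-o(1)/\sqrt g}.
\label{spacing}
\end{equation}
Consequently, a unit vector that solves the eigenvalue equation at a bound energy with an exponentially small residual is exponentially close to an eigenvector.

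(iii) Doublets of the clean chain. The Hellmann--Feynman theorem applied to Eq.~(\ref{K}) gives
\begin{equation}
x_n-\lambda_n=\int_0^\delta(u^n_0)^2\,dh_0 .
\label{HF}
\end{equation}
For bound modes this is exponentially small. By (ii), so is $\|u^n-\phi^n\|$, after a choice of sign. The modes $n$ and $-n$ therefore form a doublet with quasiparticle energies $E_n\pm\omega_n/2$, where, for $n\ge1$,
\begin{equation}
E_n=x_n-x_{-n},\qquad \omega_n=2(x_n+x_{-n})=\exp\Big[-\frac{I(E_n/2)+o(1)}{\sqrt g}\Big].
\label{doublet}
\end{equation}
The unpaired mode has energy $\varepsilon_0=2x_0$. The secular equation $1/\delta=\sum_n(\phi_0^n)^2/(x_0-\lambda_n)$ can be written as
\begin{equation}
(\phi^0_0)^2-\frac{x_0}{\delta}=\sum_{n\ge1}\frac{2(\phi^n_0)^2x_0^2}{\lambda_n^2-x_0^2}\in\Big[0,\frac{x_0^2}{\lambda_1^2-x_0^2}\Big].
\end{equation}
With Eqs.~(\ref{zero}) and (\ref{spacing}), this yields
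\begin{equation}
\varepsilon_0=2\delta\Big[\sum_{j=0}^N\prod_{k=1}^jh_k^{-2}\Big]^{-1}\big[1+O(e^{-c/\sqrt g})\big].
\label{eps}
\end{equation}
Product formulas of this kind are familiar for open chains \cite{Igloi1997}. The estimate of Ref.~\cite{ZhangSong2026} differs from Eq.~(\ref{eps}) by $O(m)$ bounded terms in an exponentially large sum, so it is correct to exponentially small relative error.

By the Euler--Maclaurin formula, the summand equals $(\delta/h_j)\exp[-2\int_0^j\ln(gk^2+\delta)\,dk+O(\sqrt g)]$, uniformly in $j$. The exponent has its maximum $I(0)/\sqrt g$ at $j=m$, with second derivative $-2\gamma$. Laplace's method gives
\begin{equation}
\varepsilon_0=2\sqrt{\gamma/\pi}\;e^{-I(0)/\sqrt g}\,[1+o(1)],\qquad I(0)=4\big(\sqrt{1-\delta}-\sqrt\delta\arccos\sqrt\delta\big).
\label{period}
\end{equation}

(iv) The disordered chain. Here we take $x_n>0$, and $\varepsilon_0=2x_0=2/\|A^{-1}\|$ is the lowest quasiparticle energy of the sample. The nonzero entries $\prod_{l=k}^jh_l^{-1}$ of $A^{-1}$ are positive, and the disorder multiplies each by $e^{O(W/\sqrt g)}=1+o(1)$. Hence Eq.~(\ref{period}) still holds.

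The doublets, in contrast, are detuned. Removing the bond $h_0$ splits $\mathcal M$ into two independent matrices $K_0^{\rm L}$ and $K_0^{\rm R}$, each of the type $K_0$. Fix the left fields and a nonzero bound eigenvalue $\lambda$ of $K_0^{\rm L}$. The determinant of $K_0^{\rm R}-\lambda$ is a nonzero polynomial in the right fields, so it is almost surely nonzero. By Cramer's rule, the element of $(K_0^{\rm R}-\lambda)^{-1}$ across the bond $h_j$ is either zero or of the form $h_j/(h_j^2-z)$, with $z$ real and independent of $h_j$. Its modulus exceeds $g^{-2}/W$ with probability at most $g^2$. With probability $1-O(g)$, this happens for no such $\lambda$ and no $1\le j\le g^{-1/2}$. \emph{All statements about the disordered chain refer to this event.}

Let $x$ be the eigenvalue of $K_0^{\rm R}$ closest to $\lambda$. We claim that $|x-\lambda|$ obeys the bound (\ref{spacing}). For $x=0$ this is (ii) for $K_0^{\rm L}$, so we may assume that $x$ is nonzero and close to $\lambda$. Since $h_0=0$, Eq.~(\ref{riccati}) gives $p_j\le1-x^2$, and hence $|w_{j+1}|\ge|xu_j|$ for $j\le j_1$. The pole of the resolvent element across $h_{j_1}$ thus has residue $|u_{j_1}w_{j_1}|\ge c|x|\Gamma^{-6}$. By (ii), $1/|x|$ and the sum over all other poles are at most $e^{o(1)/\sqrt g}$. The bound $g^{-2}/W$ on the element now proves the claim.

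By Eq.~(\ref{decay}), a bound mode of $\mathcal M$ solves the eigenvalue equation of $K_0^{\rm L}\oplus K_0^{\rm R}$ with an exponentially small residual. Up to exponentially small errors, it follows that $w^0$ lives on the left and $u^0$ on the right, while every other bound mode has $w^n$ and $u^n$ on one and the same side.

\section{Scaling behavior}
\label{sec:scaling}

In this section, we determine the lowest doublets of the clean chain, including the prefactors of their splittings.

(i) Level counting. The numbers $\lambda_1^2,\dots,\lambda_N^2$ are the eigenvalues of the quadratic form
\begin{equation}
\sum_{j=0}^N(h_jw_j-w_{j+1})^2=\sum_{j=0}^Nh_j(w_j-w_{j+1})^2+\sum_{j=1}^N\big[(h_j-1)^2+h_j-h_{j-1}\big]w_j^2,
\label{form}
\end{equation}
where $w_0=w_{N+1}=0$, so that we may set $h_0=\delta$. The form is at least $\delta\sum(w_j-w_{j+1})^2+\frac14\gamma^2\sum(j-m)^2w_j^2$. For $\lambda\le1$, drop bonds from this lower bound so as to cut the chain into blocks of length $\max(1,\lfloor\sqrt\delta/\lambda\rfloor)$. Each block has at most one eigenvalue in $[0,\lambda^2]$, and has none unless it meets $|j-m|\le2\lambda/\gamma$. Therefore
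\begin{equation}
\#\{n\ge1:\lambda_n\le\lambda\}\le2+C\lambda^2/\gamma .
\label{upper}
\end{equation}
Conversely, for fixed $0<x'<x''<1-\delta$,
\begin{equation}
\#\{n:x'<\lambda_n<x''\}\ge cg^{-1/2}.
\label{lower}
\end{equation}
Indeed, a plane wave of the uniform critical chain at energy $(x'+x'')/2$, truncated to a large fixed length, has residual below $(x''-x')/4$. The region $|h_j-1|\le(x''-x')/8$ contains $cg^{-1/2}$ well-separated translates of it. On their span, $K_0-(x'+x'')/2$ has norm below $(x''-x')/2$.

(ii) Low-lying levels. Put $y=\sqrt\gamma\,(j-m)$ and let $\psi_n(y)$ be the normalized Hermite functions. For fixed $n\ge1$, Taylor expansion shows that
\begin{equation}
u_j=\gamma^{1/4}\psi_n(y)/\sqrt2,\qquad w_j=\pm\gamma^{1/4}\psi_{n-1}(y)/\sqrt2\qquad(j>0)
\label{hermite}
\end{equation}
solves the eigenvalue equation of $K_0$ at $x=\pm\sqrt{2n\gamma}$ with residual $O(\gamma)$. The same holds at $x=0$ for $u_j=\gamma^{1/4}\psi_0(y)$, $w_j=0$.

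There are no other levels of order $\sqrt\gamma$. By the lower bound on Eq.~(\ref{form}), their rescaled eigenvectors have bounded $\int(w'^2+y^2w^2)\,dy$ and are precompact in $L^2$. Each limit is an eigenfunction of $-\partial_y^2+y^2+1$, whose eigenvalues $2n$ are simple. So the above vectors approximate $\phi^{\pm n}$ and $\phi^0$ in norm, and
\begin{equation}
E_n=2\sqrt{2n\gamma}+O(\gamma)=4[g(1-\delta)]^{1/4}\sqrt n+O(\sqrt g).
\label{En}
\end{equation}
This is the ladder of Ref.~\cite{Platini2007}, with the error estimate that we need next.

(iii) Hierarchy of splittings. We match the solution under the barrier to Eq.~(\ref{hermite}), as is done for a Schr\"odinger double well \cite{Garg2000}. Take $x=x_{\pm n}$ with $n\ge1$ fixed and $h_0\in[0,\delta]$. Consider the sites $j\ge0$ with $y\le-y_0$, where $y_0$ is large. There $d_j=1-(gj^2+\delta)^2$ decreases with $j$ and satisfies $d_j\ge\gamma(m-j)/2\ge y_0\sqrt\gamma/2$. Write
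\begin{equation}
q_j=1-p_j=x^2/d_j+e_j,\qquad e_0=O(\sqrt\gamma).
\end{equation}
Equation (\ref{riccati}) becomes $q_j=x^2+h_j^2(q_{j-1}+q_{j-1}^2/p_{j-1})$. Using $p_{j-1}\ge1/2$, $x^2=O(\gamma)$, and $d_{j-1}-d_j\le2\gamma$, we find
\begin{equation}
|e_j|\le(1-d_j)|e_{j-1}|+4e_{j-1}^2+C\gamma^2/d_j^2 .
\end{equation}
It follows by induction that
\begin{equation}
|e_j|\le\frac{2C\gamma^2}{d_j^3}+|e_0|\prod_{k=1}^j\Big(1-\frac{d_k}2\Big),
\end{equation}
because for large $y_0$ this bound at $j-1$ implies $|e_{j-1}|\le d_j/8$. The product is at most $e^{-cj}$, since $d_k\ge c$ for $k\le m/2$. Hence $\sum_j|e_j|=O(y_0^{-2})+o(1)$ and $\sum_jq_j^2=o(1)$.

For $-y_0-1\le y\le-y_0$, we use $x^2=2n\gamma[1+O(\sqrt\gamma)]$ and replace the monotone sum by an integral:
\begin{equation}
\sum_{k=0}^{j-1}\frac{x^2}{d_k}=n\ln\frac{2m\sqrt\gamma}{|y|}+n\sqrt{\frac{1-\delta}{1+\delta}}\arccos\delta+o(1).
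\end{equation}
On this interval, therefore,
\begin{equation}
\frac{u_j}{u_0}=\frac{\phi^0_j}{\phi^0_0}\prod_{k=0}^{j-1}p_k=\frac{\phi^0_j}{\phi^0_0}\,\frac{(\sqrt2|y|)^n}{\Lambda^{n/2}}\,\big[1+O(y_0^{-2})+o(1)\big],
\label{match}
\end{equation}
where
\begin{equation}
\Lambda=\frac{16(1-\delta)^{3/2}}{\sqrt g}\exp\Big[2\sqrt{\frac{1-\delta}{1+\delta}}\arccos\delta\Big].
\end{equation}
On the same interval, $|\psi_n/\psi_0|=(\sqrt2|y|)^n[1+O(y_0^{-2})]/\sqrt{n!}$. We compare the norms of Eqs.~(\ref{hermite}) and (\ref{match}) there, and let $g\to0$ and then $y_0\to\infty$. This gives $(u_0/\phi^0_0)^2=\Lambda^n[1+o(1)]/(2\,n!)$, uniformly in $h_0$. By Eqs.~(\ref{HF}) and (\ref{eps}), for every fixed $n\ge1$,
\begin{equation}
\omega_n=\varepsilon_0\,\frac{\Lambda^n}{n!}\,[1+o(1)].
\label{hierarchy}
\end{equation}
Each doublet tunnels faster than the one below it by a factor of order $g^{-1/2}$.

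\section{Thermal state oscillation}
\label{sec:thermal}

We now study the quench
\begin{equation}
H_{\rm Pre}=H+V,\qquad H_{\rm Pos}=H,\qquad \rho(0)=e^{-\beta H_{\rm Pre}}/\Tr e^{-\beta H_{\rm Pre}} .
\end{equation}
Reference \cite{ZhangSong2026} takes the nonlocal operator $V=\kappa\,a(w^0)$. Here $V$ is any Hermitian spin operator supported in the region $\mathcal R=\{j:gj^2+\delta\le h_*\}$, with $\delta<h_*<1$ fixed. In general, $H_{\rm Pre}$ is not a free-fermion Hamiltonian. We assume that $\beta$ and $\|V\|$ are bounded by some fixed power of $1/g$.

We choose $x_*<1-h_*$, so that by Eq.~(\ref{decay}) the bound modes are exponentially small in $\mathcal R$. In the clean chain, we take the bound modes to be those with $|\lambda_n|\le x_*$, say $|n|\le n_*$, so that no doublet is divided. All other modes have $|x_n|\ge x_*-o(1)$. ``Even'' and ``odd'' refer to the parity $\prod_j\sigma^z_j$, and an overbar denotes the infinite-time average.

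(i) Factorization at any temperature. We first remove the tails of the bound modes. In the clean chain, set $\phi^n$ to zero in $\mathcal R$ and orthonormalize the resulting vectors with the inverse square root of their Gram matrix. This gives vectors $\tilde u^n$ that still satisfy $S\tilde u^n=\tilde u^{-n}$, and we put $\tilde w^n=R\tilde u^n$. In the disordered chain, restrict each $u^n$ and $w^n$ to its own side of $\mathcal R$ and orthonormalize in the same way.

There are $O(g^{-1/2})$ new vectors, and each is exponentially close to the old one. Let $P$ and $\tilde P$ project on the spans of the $u^n$ and the $\tilde u^n$. The orthogonal polar factor of $\sum_n\tilde u^n(u^n)^{\top}+(1-\tilde P)(1-P)$ maps $u^n$ to $\tilde u^n$, and its logarithm is exponentially small in trace norm. The same holds for the $w^n$. The two rotations are implemented by a Gaussian unitary $\mathcal U$ with $\|\mathcal U-1\|$ exponentially small. We put $\tilde H=\mathcal UH\mathcal U^\dagger=\sum_nx_n\tilde Z_n$. It has exactly the spectrum of $H$, and
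\begin{equation}
\|e^{-i\tilde Ht}-e^{-iHt}\|\le2\|\mathcal U-1\|\qquad\text{for all }t.
\label{alltime}
\end{equation}
This is why our errors do not grow in time.

The bound operators $a(\tilde w^n),b(\tilde u^n)$ generate a full matrix algebra. The Hilbert space therefore factorizes as $\mathcal H_{\rm b}\otimes\mathcal H_{\rm r}$, with this algebra acting on $\mathcal H_{\rm b}$, and $\tilde H=H_{\rm b}+H_{\rm r}$. Conjugation by $\sigma_0^x$ preserves the algebra, by Eq.~(\ref{flip}) in the clean chain and by the supports in the disordered chain. Hence $\sigma_0^x=\Sigma\otimes\tau_0$, with Hermitian unitaries $\Sigma$ and $\tau_0$. Up to a phase, $\Sigma$ is the product of all bound Majorana operators on the left, the analog of the dressed operator of Refs.~\cite{Akhmerov2010,Cheng2012}. An even operator in $\mathcal R$ is an even polynomial in the Majorana operators of $\mathcal R$, so it acts on $\mathcal H_{\rm r}$ only. An odd operator $O$ in $\mathcal R$ is $\sigma_0^x$ times an even one. Thus
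\begin{equation}
O=\Sigma\otimes O_{\rm r},\qquad V=1\otimes V_{\rm e}+\Sigma\otimes V_{\rm o}.
\end{equation}

In the clean chain, $\Sigma\tilde Z_n\Sigma=-\tilde Z_{-n}$. We split $H_{\rm b}=H_0+D$ into parts that commute and anticommute with $\Sigma$:
\begin{equation}
H_0=\sum_{n=1}^{n_*}\frac{E_n}2(\tilde Z_n-\tilde Z_{-n}),\qquad D=\frac{\varepsilon_0}2\tilde Z_0+\sum_{n=1}^{n_*}\frac{\omega_n}4(\tilde Z_n+\tilde Z_{-n}).
\end{equation}
In the disordered chain, $\Sigma$ reverses only $\tilde Z_0$. There $D=\varepsilon_0\tilde Z_0/2$ and $H_0=H_{\rm b}-D$. In both cases $\|D\|$ is exponentially small.

By Duhamel's formula, changing a Hamiltonian by $Y$ changes its Gibbs state by at most $2\beta\|Y\|$ in trace norm. We may therefore replace $\rho(0)$ by $\mathcal U\rho(0)\mathcal U^\dagger$, and then by the Gibbs state of $\tilde H-D+V$. The latter is
\begin{equation}
\frac{\sum_\pm\rho_0(1\pm\Sigma)\otimes Q_\pm}{\Tr(Q_++Q_-)},\qquad \rho_0=\frac{e^{-\beta H_0}}{\Tr e^{-\beta H_0}},\qquad Q_\pm=e^{-\beta(H_{\rm r}+V_{\rm e}\pm V_{\rm o})}.
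\end{equation}
We keep $D$ in the time evolution, so that $\Sigma(t)=e^{2iDt}\Sigma$. Conjugation by $\tilde Z_0$ shows that $\Tr[\rho_0\Sigma(t)]=0$. For every odd $O$ in $\mathcal R$ with $\|O\|\le1$, we conclude that
\begin{equation}
\sup_t\big|\langle O(t)\rangle-F(t)G(t)\big|\le C(1+\beta+\beta\|V\|)\,e^{-c/\sqrt g}.
\label{factor}
\end{equation}
Here $G(t)=\Tr[(Q_+-Q_-)O_{\rm r}(t)]/\Tr(Q_++Q_-)$ satisfies $|G|\le1$. The function $F(t)=\Tr(\rho_0e^{-2iDt})$ depends on neither $V$ nor $O$:
\begin{equation}
F(t)=\begin{cases}\displaystyle\cos(\varepsilon_0t)\prod_{n=1}^{n_*}\Big[1-\frac{\sin^2(\omega_nt/2)}{\cosh^2(\beta E_n/2)}\Big]&\text{(clean)},\\[3mm]\cos(\varepsilon_0t)&\text{(disordered)}.\end{cases}
\label{F}
\end{equation}

(ii) The single-site quench. Let $O=\sigma_j^x$ and $V=-\kappa\sigma_j^x$, and suppose that, as $g\to0$,
\begin{equation}
gj^2+\delta\to h<1,\qquad \kappa\to0^+,\qquad T\ln(1/g)\to\theta\in[0,\infty].
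\label{regime}
\end{equation}
The ratio $\kappa/T$ is unrestricted. Consider first $\theta<4(1-h)$, and choose $h_*>h$ and $\theta/4<x_*<1-h_*$.

The Hamiltonian $H_{\rm r}$ has a unique ground state $|0_{\rm r}\rangle$ and a gap of at least $2x_*-o(1)$. For $k\in\mathcal R$, write $\sigma_k^x=\Sigma\otimes\tau_k$ and $\mu_k=\langle0_{\rm r}|\tau_k|0_{\rm r}\rangle$. The perturbation $\mp\kappa\tau_j$ shifts the lowest level by $\mp\kappa\mu_j+O(\kappa^2)$ and changes its eigenvector by $O(\kappa)$. It shifts the other levels by at most $\kappa$. By Eq.~(\ref{count}), their total Boltzmann weight relative to the lowest level is at most $Cg^{-1/2}e^{-2\beta[x_*-o(1)]}$, which tends to zero. Hence, uniformly in $t$,
\begin{equation}
G(t)=\mu_j\tanh\big\{\beta\kappa[\mu_j+O(\kappa)]\big\}+o(1).
\label{G}
\end{equation}

It remains to identify $\mu_j$. Take distinct sites $k,l$ at fixed distances from $j$. By Wick's theorem, the ground-state correlation $\langle\sigma_k^x\sigma_l^x\rangle_0$ of $H$ is a fixed polynomial in nearby entries of $\operatorname{sgn}\mathcal M$. Recentered at $j$, $\mathcal M$ converges on finitely supported vectors to the bounded, invertible Majorana lattice of the uniform chain with field $h$. This implies strong convergence of the spectral projections on intervals (Ref.~\cite{ReedSimon}, Theorems VIII.24 and VIII.25). The correlation thus converges to that of the uniform chain, which tends to $\mu^2=(1-h^2)^{1/4}$ at large distance \cite{Pfeuty1970}.

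To relate this correlation to $\mu_k\mu_l$, we adapt the clustering argument of Ref.~\cite{Hastings2006}. Write $\langle\sigma_k^x(t)\sigma_l^x\rangle_0=\int e^{-iEt}\,d\varpi(E)$. The measure $\varpi$ is real and has total variation at most one. The operator $\Sigma$ changes only $\tilde Z_0$ in the ground state of $H_{\rm b}$. So, up to an exponentially small error, $\varpi$ consists of an atom $\mu_k\mu_l$ at $\varepsilon_0$ and a part supported above $x_*$. For fixed $s>0$, this gives
\begin{align}
\frac{i}{2\pi}\int_{-\infty}^{\infty}\frac{dt}{t}\,e^{-t^2/4s^2}\langle[\sigma_k^x(t),\sigma_l^x]\rangle_0&=\int\operatorname{erf}(sE)\,d\varpi(E)\notag\\
&=\langle\sigma_k^x\sigma_l^x\rangle_0-\mu_k\mu_l+O(e^{-s^2x_*^2})+o(1).
\end{align}
The Lieb--Robinson bound $\|[\sigma_k^x(t),\sigma_l^x]\|\le C(e^{C|t|}-1)e^{-|k-l|}$ holds with $C$ independent of the on-site fields \cite{Nachtergaele2009}. The left side therefore vanishes as $|k-l|\to\infty$, uniformly in $g$. Taking $g\to0$, $|k-l|\to\infty$, and $s\to\infty$ in this order gives $\mu_k\mu_l\to\mu^2$. Applied to the three pairs among the sites $j$, $j+r$, $j+2r$, this shows that $\mu_j^2\to\mu^2$.

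Finally, $\tanh[z(1+o(1))]=\tanh z+o(1)$ uniformly in $z$, and the sign of $\mu_j$ drops out of Eq.~(\ref{G}). We arrive at our main result: under the conditions (\ref{regime}) with $\theta<4(1-h)$,
\begin{equation}
\sup_t\big|\langle\sigma_j^x(t)\rangle-\mu\tanh(\beta\kappa\mu)F(t)\big|\to0 .
\label{result}
\end{equation}
For the clean chain, this is Eq.~(\ref{main}).

(iii) Threshold of the clean chain. By Eq.~(\ref{result}), the amplitude of $\cos\varepsilon_0t$ in the signal is $\mu\tanh(\beta\kappa\mu)\mathcal V+o(1)$, with the visibility $\mathcal V=\overline{2F(t)\cos\varepsilon_0t}$. Suppose that $T/E_1\to\vartheta<\infty$. Truncating the product (\ref{F}) at $n_0$ changes $F$ by at most $4\sum_{n>n_0}e^{-\beta E_n}$. By Eq.~(\ref{upper}), this is small for large $n_0$, uniformly in $g$. The truncated product contains the frequencies $\sum_{n\le n_0}\zeta_n\omega_n$ with $\zeta_n\in\{0,\pm1\}$. By Eq.~(\ref{hierarchy}), for small $g$ these differ from $0$ and $\pm2\varepsilon_0$ unless all $\zeta_n$ vanish. Only the constant term contributes, and Eq.~(\ref{En}) gives
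\begin{equation}
\mathcal V\to\mathcal V(\vartheta)=\prod_{n=1}^\infty\frac1{1+\operatorname{sech}(\sqrt n/\vartheta)},\qquad \vartheta=\lim\frac{T}{4[g(1-\delta)]^{1/4}} .
\label{visibility}
\end{equation}
This curve is independent of $\delta$ and $h$, and $\mathcal V(0)=1$. Comparing the monotone sum for $\ln\mathcal V$ with its integral gives $\ln\mathcal V(\vartheta)=-\frac{21}8\zeta(3)\vartheta^2+O(1)$.

For higher temperatures we use a simple inequality. If the weights $\nu_n\ge0$ have sum $\nu$ and the frequencies satisfy $|\Omega_n|t_0\ge2\pi$, then
\begin{equation}
\frac1{t_0}\int_0^{t_0}\exp\Big[-\sum_n\nu_n\sin^2\frac{\Omega_nt}2\Big]dt\le\sqrt{\frac\pi\nu}.
\label{average}
\end{equation}
Indeed, by convexity the integrand is at most $\sum_n(\nu_n/\nu)e^{-\nu\sin^2(\Omega_nt/2)}$. Each exponential has average at most $\frac12\sqrt{\pi/\nu}$ over one period, and at most twice this over any longer interval.

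Suppose that $T/g^{1/4}\to\infty$ and $t_0\ge1/\varepsilon_0$. We apply Eq.~(\ref{average}) to the first $n_0$ doublets, with $\nu_n=\cosh^{-2}(\beta E_n/2)\to1$. Since $n_0$ is arbitrary, Eq.~(\ref{factor}) gives
\begin{equation}
\frac1{t_0}\int_0^{t_0}|\langle O(t)\rangle|\,dt\to0
\label{nogo}
\end{equation}
for every $V$ and every odd $O$ in $\mathcal R$. The signal is lost within the first period. Even observables in $\mathcal R$ do not help, because they act on $\mathcal H_{\rm r}$ only.

We can also say when the signal is lost. Let $0<\theta<4(1-h)$ and $t_0=e^{s/\sqrt g}$. If $s<I(\theta/4)$, choose $x'\in(\theta/4,x_*)$ with $I(x')>s$. Then $\varepsilon_0t_0$ is exponentially small, and so is $\omega_nt_0$ for $\lambda_n\le x'$. By Eq.~(\ref{count}), the remaining doublets have vanishing total occupation. Hence $F\to1$ uniformly on $[0,t_0]$. If $s>I(\theta/4)$, choose $0<x'<x''<\theta/4$ with $I(x')<s$. By Eq.~(\ref{lower}), the doublets with $x'<\lambda_n<x''$ give $\nu\ge g^{-1/2+2x''/\theta+o(1)}\to\infty$, so Eq.~(\ref{nogo}) holds. In this sense, the magnetization has a lifetime $t_{\rm mem}$ given by
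\begin{equation}
\sqrt g\,\ln t_{\rm mem}\to I(\theta/4).
\label{lifetime}
\end{equation}
It is exponentially long, but exponentially shorter than the period.

(iv) Threshold of the disordered chain. For $\theta<4(1-h)$, Eqs.~(\ref{F}) and (\ref{result}) give an undamped oscillation,
\begin{equation}
\langle\sigma_j^x(t)\rangle=\mu\tanh(\beta\kappa\mu)\cos(\varepsilon_0t)+o(1).
\label{restored}
\end{equation}
We now show that its amplitude vanishes for $\theta>4(1-h)$. The physical reason is that thermal domain walls then cross the site $j$, as in the semiclassical picture of Ref.~\cite{Sachdev1997}.

Let $\rho_\beta$ be the Gibbs state of $H$, and $\mathcal C(t)=\Tr[\rho_\beta\sigma_j^x(t)\sigma_j^x]$. For Majorana operators $\chi_k$ and antisymmetric matrices $X_r$, one has $[\Tr\prod_re^{\chi^{\top}X_r\chi/4}]^2=\det(1+\prod_re^{X_r})$ \cite{Klich2014}. With $\hat S=\hat S_j$ and $f=(1+e^{2\beta\mathcal M})^{-1}$, this gives
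\begin{equation}
\mathcal C(t)^2=\det\big(1-f+f\,e^{2i\mathcal Mt}\hat Se^{-2i\mathcal Mt}\hat S\big).
\end{equation}
In the rest of this part, $n$ and $n'$ label all eigenvectors of $\mathcal M$. In this basis, Hadamard's inequality for the rows yields
\begin{equation}
|\mathcal C(t)|^4\le\prod_n\Big\{1-\frac{\sum_{n'}\hat S_{nn'}^2\sin^2[(x_n-x_{n'})t]}{\cosh^2\beta x_n}\Big\}.
\end{equation}
The spectrum is simple, so Eq.~(\ref{average}) gives
\begin{equation}
\overline{|\mathcal C|}\le\sqrt{\pi/\nu},\qquad \nu=\frac14\sum_n\frac{1-\hat S_{nn}^2}{\cosh^2\beta x_n}.
\end{equation}

Choose a closed interval $J\subset(1-h,1+h)$ of positive length with $\max J<\theta/4$. For $x\in J$ and $|k-j|\le cg^{-1/2}$, we have $|\Tr B_k|\le2-c$. So $B_k$ preserves a positive quadratic form that depends smoothly on $h_k$. This form changes by $O(\sqrt g)$ per step, and hence all $\|U_k\|$ in this range are comparable. The weights $P_{\rm L},P_{\rm R}$ of a normalized eigenvector on the two sides of the bond $h_j$ then satisfy
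\begin{equation}
1-\hat S_{nn}^2=4P_{\rm L}P_{\rm R}\ge cg^{-1/2}\|U^n_j\|^2\qquad(x_n\in J).
\end{equation}
The sum of $\|U_j^n\|^2$ over $x_n\in J$ is a local spectral weight. As in (ii), it converges to that of the uniform chain, which is positive because $J$ lies in the band. Therefore $\nu\ge cg^{-1/2}e^{-2\beta\max J}\ge g^{-c}$.

To pass from $\rho_\beta$ to $\rho(0)$, let $X=\overline{2\sigma_j^x(t)\cos\varepsilon_0t}$. Then $\|X\|\le2$ and $\Tr(\rho_\beta X^2)=\overline{2\,\mathcal C(t)\cos\varepsilon_0t}=O(g^{c})$. For fixed $\eta>0$, let $\Pi_\beta$ and $\Pi$ be the probabilities of $|X|>\eta$ in $\rho_\beta$ and $\rho(0)$. Chebyshev's inequality gives $\Pi_\beta=O(g^c)$. The relative entropy of $\rho(0)$ with respect to $\rho_\beta$ is at most $2\beta\kappa$, and it cannot increase under a measurement. Hence $\Pi\ln(1/\Pi_\beta)\le2\beta\kappa+\ln2$. Since $\beta\kappa=o(\ln(1/g))$, we obtain $\Pi\to0$, and so
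\begin{equation}
\overline{2\langle\sigma_j^x(t)\rangle\cos\varepsilon_0t}=\Tr[\rho(0)X]\to0\qquad\text{for }\theta>4(1-h).
\label{sharp}
\end{equation}
There is no sine component, because $H$, $V$, and $\sigma_j^x$ are real and the signal is even in $t$. Equations (\ref{restored}) and (\ref{sharp}) show that $T_c=4(1-h)/\ln(1/g)$ is a sharp threshold.

\section{Summary}
\label{sec:summary}

In summary, we have determined how the quasi-degenerate spectrum of an Ising chain in a quadratic field appears in the motion of a single spin. The period $2\pi/\varepsilon_0$ of Ref.~\cite{ZhangSong2026}, evaluated in Eq.~(\ref{period}), is the longest in the hierarchy (\ref{hierarchy}). A local quench excites the whole hierarchy, and the magnetization follows Eq.~(\ref{main}) at all times. In the clean chain, the oscillation fades at $T\sim g^{1/4}$ along the curve (\ref{visibility}), and gives way to a static memory with the lifetime (\ref{lifetime}). Disorder of strength $g^\alpha$, however large $\alpha>1/2$ may be, blocks the tunneling of the excited doublets but not that of the zero mode. With probability $1-O(g)$, it raises the threshold to $4(1-h)/\ln(1/g)$. These results are asymptotic in $g$ and concern probes inside the ferromagnetic domain. Probes at the interfaces, the crossover at $T_c$, and interactions that break integrability after the quench remain open.

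\end{document}
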